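\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title[Generalized EGZ constants in bounded rank]{Generalized Erd\H{o}s--Ginzburg--Ziv constants for finite abelian groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite abelian group $G$ of exponent $n$, let $\mathsf s_{kn}(G)$ be the least length that forces a sequence over $G$ to have a zero-sum subsequence of length $kn$. We prove that, for every rank $r$ and every sufficiently large integer $n$,
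\[
\mathsf s_{kn}(C_n^r)=(k+r)n-r\qquad\text{for all }k\ge r.
\]
Thus Kubertin's conjecture, including its critical case $k=r$, holds in each rank for all but finitely many prime powers, and it extends to all large composite exponents. We also prove the conjecture of Gao, Han, Peng and Sun for all groups of bounded rank whose order has no small prime divisor. For an arbitrary finite abelian group, we show that $\mathsf s_{kn}(G)=kn+\D(G)-1$ once $k$ exceeds a constant depending only on the rank. The proofs combine growth estimates for sumsets with the geometry of numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an additive finite abelian group of exponent $n$. A sequence over $G$ is a finite unordered list of elements of $G$, and it is zero-sum if its terms add up to $0$. Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} showed that any $2n-1$ elements of $C_n$ contain $n$ with sum zero. More generally, $\mathsf s_{kn}(G)$ denotes the least length that forces a zero-sum subsequence of length $kn$. The Davenport constant $\D(G)$ is the least length that forces a nonempty zero-sum subsequence.

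Adjoining $kn-1$ zeros to a longest zero-sum free sequence shows that $\mathsf s_{kn}(G)\ge kn+\D(G)-1$. The basic question is when
\begin{equation}\label{eq:main}
\mathsf s_{kn}(G)=kn+\D(G)-1.
\end{equation}
Let $\ell(G)$ be the least positive integer such that \eqref{eq:main} holds for all $k\ge\ell(G)$. By results of Gao and Thangadurai \cite{GT} and of Gao \cite{Gao},
\begin{equation}\label{eq:ell}
\D(G)/n\le \ell(G)\le |G|/n .
\end{equation}
The following two conjectures predict that the lower bound is the truth.

\begin{conjecture}[Kubertin \cite{Kubertin}]\label{conj:K}
If $q$ is a prime power and $k\ge r$, then $\mathsf s_{kq}(C_q^r)=(k+r)q-r$.
\end{conjecture}

\begin{conjecture}[Gao--Han--Peng--Sun \cite{GHPS}]\label{conj:GHPS}
Every finite abelian group satisfies $\ell(G)=\lceil \D(G)/\exp(G)\rceil$.
\end{conjecture}

Let $q$ be a power of the prime $p$. In rank three, Conjecture~\ref{conj:K} was recently completed by H.~Zhang and S.~Zhang \cite{ZZ}, who settled the cases $(p,k)=(2,3)$ and $(3,4)$. For general $n$ they obtained $\mathsf s_{kn}(C_n^3)=(k+3)n+O(n/\log n)$ for $k\ge3$; see also \cite{HZ}. In rank four the conjecture is known for $p\ge7$ (see \cite{Grynkiewicz}). In higher rank, He \cite{He} proved it for $k\ge p+r$ when $p$ is large compared with $r$. Grynkiewicz \cite{Grynkiewicz} proved it for $k>r(r-1)/2$ and $p>r(r-1)$.

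Our main result covers every rank and the whole range $k\ge r$, with no arithmetic condition on the exponent.

\begin{theorem}\label{thm:K}
For every $r\ge1$ there is an $n_0(r)$ such that, for all integers $n\ge n_0(r)$ and $k\ge r$,
\[
\mathsf s_{kn}(C_n^r)=(k+r)n-r.
\]
\end{theorem}

Some lower bound on $n$ is necessary here. Indeed, Gao, Geroldinger, Wang and Zeng \cite{GGWZ} showed that $\D(C_n^r)>r(n-1)+1$ if $n$ is not a prime power and $r$ is large compared with $n$.

The case $k=r$ is the delicate one. Besides the standard extremal sequence, the vertices of a cross-polytope give a sequence of length $2r(n-1)$ with no zero-sum subsequence whose length is an odd multiple of $n$. For odd $r$ this is only $r$ terms short of a counterexample.

The method also applies to groups whose Davenport constant is unknown.

\begin{theorem}\label{thm:gap}
For every $R$ there is an $M$ with the following property. Let $G=C_n^r\oplus G_0$ have rank at most $R$, where $r\ge1$, $\exp(G_0)\mid n$ and $n\ge M\exp(G_0)$. Then \eqref{eq:main} holds for all $k\ge r+1$.
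\end{theorem}

\begin{theorem}\label{thm:bounded}
For every $R$ there is a constant $k_0(R)$ such that $\ell(G)\le k_0(R)$ for every finite abelian group $G$ of rank at most $R$.
\end{theorem}

The first two theorems have the following consequence.

\begin{corollary}\label{cor:GHPS}
For every $R$ there is a $p_0(R)$ such that Conjecture~\ref{conj:GHPS} holds for every group of rank at most $R$ whose order has no prime divisor below $p_0(R)$.
\end{corollary}

Our proofs use compactness and give no explicit constants. They do not settle Conjecture~\ref{conj:K} for the finitely many $q<n_0(r)$, nor Conjecture~\ref{conj:GHPS} in general.

We use several ideas from earlier work. The two-stage growth argument in Section~\ref{sec:bounded} is modelled on Alon and Dubiner \cite{AD}. Passing from a long sequence to a weighted set of lattice points is in the spirit of Zakharov \cite{Zakharov} and of \cite{GGWZ}. The nearest-point argument in Lemma~\ref{lem:iso} is taken from \cite[Section~4]{GGWZ}. We apply it to differences of terms, which fixes the length of the subsequence, and we classify the configurations for which it leaves no room.

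Section~\ref{sec:prelim} reduces the problem to covering a subgroup by sums of a prescribed length. Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}, and Section~\ref{sec:main} proves the other results.

\section{Notation and preliminary results}\label{sec:prelim}

Sequences are written multiplicatively, and $g^{[t]}$ denotes $t$ copies of $g$. We write $|S|$ for the length of $S$, $\sigma(S)$ for its sum, and $T\mid S$ if $T$ is a subsequence. Put
\[
\Sigma_j(S)=\{\sigma(T):T\mid S,\ |T|=j\}.
\]
For $H\le G$, the subsequence of terms lying in $H$ is $S_H$. Translating all terms by one element of $G$ preserves zero-sum subsequences of length $kn$.

Put $\dd(G)=\D(G)-1$. We use the standard inequality
\begin{equation}\label{eq:super}
\dd(G)\ge \dd(H)+\dd(G/H).
\end{equation}
Let $\GG(R,n)$ be the class of groups of rank at most $R$ whose exponent divides $n$. We need three known results.

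\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Alon--Dubiner \cite{AD})} There is an integer $c_R$ such that every sequence of length $c_Rn$ over $C_n^R$, and hence over any $G\in\GG(R,n)$, has a zero-sum subsequence of length $n$.
\item \textup{(Girard \cite{Girard})} For fixed $r$, one has $\D(C_n^r)/n\to r$ as $n\to\infty$.
\item \textup{(\cite[Theorem~1.2]{GGWZ})} For fixed $r$ and all large $n$, one has $\dd(C_n^r)=r(n-1)$.
\end{enumerate}
\end{theorem}

For prime powers $n$, and for $r\le2$, part (iii) is Olson's theorem \cite{Olson}.

Two of our proofs start from an infinite family of counterexamples with $n\to\infty$. We suppress the index of the family, and the symbols $o$, $O$ and $\gg$ refer to it. In particular, $a\gg b$ means $a\ge cb$ for a fixed $c>0$. We pass to infinite subfamilies freely, for example to make bounded quantities converge.

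We say that $X$ \emph{covers} a subgroup $H$ \emph{at cost} $\alpha\in\Z_{\ge0}$ if $|X|\ge2\alpha$ and $\Sigma_j(X)$ contains a coset of $H$ whenever $\alpha\le j\le |X|-\alpha$. If moreover $|X|=2\alpha$, we call $X$ an \emph{$H$-block}. For example, if $g-g'$ has order $t$, then
\begin{equation}\label{eq:cyclic}
g^{[t-1]}(g')^{[t-1]}\ \text{ is a $\langle g-g'\rangle$-block of cost $t-1$.}
\end{equation}

\begin{lemma}\label{lem:compose}
Let $H'\le H\le G$. If $X$ covers $H'$ at cost $\alpha$, and the image of $Y$ in $G/H'$ covers $H/H'$ at cost $\beta$, then $XY$ covers $H$ at cost $\alpha+\beta$.
\end{lemma}

\begin{proof}
Write $j=j_1+j_2$ with $\alpha\le j_1\le|X|-\alpha$ and $\beta\le j_2\le|Y|-\beta$. Then $\Sigma_{j_1}(X)+\Sigma_{j_2}(Y)$ contains a coset of $H$.
\end{proof}

The case $H'=H$, $\beta=0$ shows that adding terms to a sequence preserves covering.

\begin{lemma}\label{lem:finish}
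Let $d=\dd(G)<K$, and let $S=S_HT$ be a sequence over $G$ of length $K+d$. Suppose that $S_H$ covers $H$ at cost $\alpha$, where
\begin{equation}\label{eq:finish}
\alpha\le d-\dd(G/H)\qquad\text{and}\qquad |T|\le d-\alpha+\tfrac12(K-\alpha).
\end{equation}
Then $S$ has a zero-sum subsequence of length $K$.
\end{lemma}

\begin{proof}
Put $l=|T|-(d-\alpha)$, so that $2l\le K-\alpha$. It suffices to find $T'\mid T$ with $\sigma(T')\in H$ and $l\le|T'|\le K-\alpha$. Indeed, then $\alpha\le K-|T'|\le|S_H|-\alpha$, so $\Sigma_{K-|T'|}(S_H)=H$.

If $l\le0$, take $T'$ empty. Otherwise split $T$, modulo $H$, into minimal zero-sum sequences and a zero-sum free remainder. The minimal pieces have total length at least $l$, and each has length at most $\dd(G/H)+1\le K-\alpha$. If one piece has length at least $l$, take it. If not, add pieces until the length first reaches $l$. It is then less than $2l$.
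\end{proof}

\begin{lemma}\label{lem:heavy}
Let $\psi$ be a real function on $\GG(R,n)$ such that $\psi(H)\ge\psi(H')+\psi(H/H')$ whenever $H'\le H$. Let $S$ be a sequence over $G\in\GG(R,n)$. After a translation of $S$, there is an $H\le G$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|S|-|S_H|\le\psi(G)-\psi(H)$;
\item for every $H'\le H$, each coset of $H'$ misses at least $\psi(H/H')$ terms of $S_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coset $a+H$ minimizing the sum of $\psi(H)$ and the number of terms outside $a+H$. Translate so that $a=0$. Comparison with $G$ gives (i), and comparison with the cosets of $H'$ in $H$ gives (ii).
\end{proof}

\begin{lemma}\label{lem:reserve}
Let $n$ be large in terms of $R$, and let $S$ be a sequence over $H\in\GG(R,n)$. Suppose that every coset of a proper subgroup misses at least $n^{3/4}$ terms. Then there is a $B\mid S$ with $|B|<n^{3/4}$ such that, for every $H'\le H$ of index at most $n^{1/5}$, the image of $B$ covers $H/H'$ at cost at most $\dd(H/H')$.
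\end{lemma}

\begin{proof}
Assume $H\ne0$. Greedily choose $\lceil\sqrt n\,\rceil$ disjoint subsequences, each of length at most $1+R\log_2n$, such that the differences within each generate $H$. The hypothesis allows this, since fewer than $n^{3/4}$ terms are used. Let $B$ be their product.

Put $Q=H/H'$. Fewer than $|Q|^2<\sqrt n$ terms of the image of $B$ have multiplicity less than $|Q|$, so one of the chosen subsequences avoids them. Let $g_0,\dots,g_s$ be its distinct values in $Q$, and let $t_i$ be the order of $g_i-g_0$ modulo the earlier differences. By \eqref{eq:super}, $\sum(t_i-1)\le\dd(Q)<|Q|$. Hence the image of $B$ contains $\prod_i g_0^{[t_i-1]}g_i^{[t_i-1]}$. This is a $Q$-block by \eqref{eq:cyclic} and Lemma~\ref{lem:compose}.
\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

We first show that a long sequence with small multiplicities contains a very cheap block.

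\begin{proposition}\label{prop:cheap}
For all $R$ and $\eps>0$ there is an $\eta>0$ with the following property. Let $T$ be a sequence over $G\in\GG(R,n)$ with $|T|\ge\eps n$ and all multiplicities at most $\eta n$. Then, for some nontrivial $H\le G$, the sequence $T$ contains an $H$-block of cost at most $\eps(\exp(H)-1)$.
\end{proposition}

\begin{proof}
Take a family of counterexamples whose largest multiplicity is $o(n)$. For a nonempty $V\mid T$, let $\Delta(V)$ be the set of differences of its terms, including $0$, and put $H(V)=\langle\Delta(V)\rangle$. We list invariant factors in decreasing order and pad the list with ones. If $|V|\gg n$, then $|H(V)|\to\infty$, and so $\exp H(V)\to\infty$.

Choose a subfamily and $T'\mid T$ with $|T'|\gg n$ such that the number $u\ge1$ of unbounded invariant factors of $H(T')$ is as small as possible. Fix $\beta>0$ with $|T'|\ge2\beta n$. Choose a nonempty $T''\mid T'$ minimizing $\beta\exp H(T'')-|T''|$, and put $m=\exp H(T'')$. Then $|T''|\ge\beta n$ and $m\to\infty$.

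Call $V\mid T''$ \emph{admissible} if $|T''|-|V|<\beta m/2$. For such $V$ we have $|V|\gg n$, and the choice of $T''$ gives $\exp H(V)=m$. Write $H=H(V)$ and $\Delta=\Delta(V)$. For a nonempty $Y\subset H$ of density $\xi\le1/2$, put
\[
\gamma=\max_{\delta\in\Delta}\frac{|(Y+\delta)\setminus Y|}{|Y|}.
\]
Writing $l\Delta$ for the $l$-fold sumset, we have
\begin{equation}\label{eq:subadd}
|(Y+x)\setminus Y|\le l\gamma|Y|\qquad(x\in l\Delta).
\end{equation}

\emph{Step 1: $1/\gamma=O(m\xi^{1/(2R)}+m^{3/4})$.}
We first show that
\begin{equation}\label{eq:ball}
|l\Delta|\ge\Bigl(\frac{l}{4Rm}\Bigr)^{2R}|H|\qquad(m^{3/4}\le l\le4Rm).
\end{equation}
Choose generators $\delta_1,\delta_2,\ldots\in\Delta$ of $H$ such that $\delta_i$ has order $t_i\ge2$ modulo the earlier ones. Then $\prod t_i=|H|\le m^R$, and the sums $\sum a_i\delta_i$ with $0\le a_i<t_i$ are distinct. There are at most $R\log_2m$ indices, and at most $2R$ of them have $t_i>\sqrt m$. For the latter impose $a_i\le l/(4R)$, which retains at least a proportion $l/(4Rm)$ of the values of $a_i$. Now $\sum a_i\le l/2+R\sqrt m\log_2m\le l$, and \eqref{eq:ball} follows.

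Take $l=\lceil\max\{m^{3/4},4Rm(2\xi)^{1/(2R)}\}\rceil$. Then $|l\Delta|\ge2|Y|$. Since $\sum_x|Y\cap(Y+x)|=|Y|^2$, some $x\in l\Delta$ satisfies $|Y\cap(Y+x)|\le|Y|/2$. By \eqref{eq:subadd}, $1/\gamma\le2l$.

\emph{Step 2: $1/\gamma=o(m)$, uniformly in $V$ and $Y$.}
Suppose that $\gamma\le C/m$ along a subfamily, with $C\ge1$ fixed. Put $l=\lfloor m/(8C)\rfloor$. By \eqref{eq:ball}, the density of $l\Delta$ is at least a fixed $\kappa>0$. The formula
\[
\mu(\chi)=\frac1{|H||Y|}\Bigl|\sum_{y\in Y}\chi(y)\Bigr|^2
\]
defines a probability measure on the characters of $H$. The trivial character has mass $\xi$, and
\begin{equation}\label{eq:fourier}
\sum_\chi\mu(\chi)\bigl(1-\operatorname{Re}\chi(x)\bigr)=\frac{|(Y+x)\setminus Y|}{|Y|}.
\end{equation}
The right side is at most $1/8$ on $l\Delta$. So the characters whose mean over $l\Delta$ has real part at least $1/2$ carry mass at least $3/4$. By Parseval's identity there are at most $4/\kappa$ of them. Hence some nontrivial $\chi$ has $\mu(\chi)\ge\kappa/16$.

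By \eqref{eq:subadd} and \eqref{eq:fourier}, $\operatorname{Re}\chi(j\delta)\ge1/2$ for all $\delta\in\Delta$ and $0\le j\le\kappa m/(32C)$. Thus $\chi(\delta)=1+O(1/m)$. Since $\chi^m=1$, it follows that $\chi$ takes $O(1)$ values on $\Delta$ and has order $\gg m$. In particular, some $V'\mid V$ with $|V'|\gg n$ has $H(V')\le\ker\chi$.

Let $m_i$ and $m_i'$ be the invariant factors of $H$ and $\ker\chi$. Since $H/\ker\chi$ is cyclic, $m_{i+1}\mid m_i'$. Also $m_i$ is bounded for $i>u$. Therefore
\[
m_2\cdots m_u\,m_u'\le|\ker\chi|=O(|H|/m)=O(m_2\cdots m_u).
\]
So $m_u'$ is bounded, and $V'$ contradicts the minimality of $u$.

\emph{Step 3: construction of the block.}
Start with $A$ empty and $V=T''$. Let $\xi$ be the largest density of $\Sigma_{|A|/2}(A)$ in a coset of $H(V)$. Initially $\xi\ge m^{-R}$. While $\xi\le1/2$, translate this densest part to a set $Y\subset H(V)$, and move from $V$ to $A$ two terms whose difference attains $\gamma$. This multiplies $\xi$ by at least $1+\gamma$, because replacing $H(V)$ by a subgroup cannot lower the largest density.

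By Steps 1 and 2, the number of moves made while $2^{-i-1}<\xi\le2^{-i}$ is at most
\[
\min\bigl\{o(m),\ O(m2^{-i/(2R)}+m^{3/4})\bigr\}.
\]
The sum over $1\le i\le R\log_2m$ is $o(m)$. So $V$ stays admissible, and we reach $\xi>1/2$ with $|A|=o(m)$.

Repeat the process with the remaining terms to obtain $A'$, and let $H=H(V)$ for the final $V$. Both $\Sigma_{|A|/2}(A)$ and $\Sigma_{|A'|/2}(A')$ contain more than half of a coset of $H$, so their sum contains a coset. Thus $AA'$ is an $H$-block of cost $o(m)$, while $\exp(H)=m$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By \eqref{eq:ell}, we may assume that $n=\exp(G)$ is large in terms of $R$. Take $\eta$ from Proposition~\ref{prop:cheap} with $\eps=1$. Put $N=\lceil1/\eta\rceil$ and $C=5(N+2c_R+1)$. Let $k\ge2CR+c_R$ and $|S|=kn+\dd(G)$. Note that $\dd(G)<c_Rn$.

Apply Lemma~\ref{lem:heavy} with $\psi(H)=Cn\log_n|H|$, and write $S=S_HT$. Then $|T|\le CRn$, and Lemma~\ref{lem:reserve} supplies $B\mid S_H$. Let $H_1\le H$ be maximal such that $S_H$ contains an $H_1$-block $A$, disjoint from $B$, of cost at most $\dd(H_1)$.

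Reduce the remaining terms of $S_H$ modulo $H_1$. By maximality, Lemma~\ref{lem:compose} and \eqref{eq:super}, they contain no $H'$-block of cost at most $\dd(H')$ with $H'\ne0$. By \eqref{eq:cyclic}, at most one element has multiplicity $n$ or more. By Proposition~\ref{prop:cheap}, with $Nn$ in place of $n$, the other elements account for fewer than $Nn$ terms.

Thus some coset of $H_1$ misses at most $(N+2c_R+1)n$ terms of $S_H$. Lemma~\ref{lem:heavy}(ii) gives $|H/H_1|\le n^{1/5}$. Hence $AB$, and therefore $S_H$, covers $H$ at cost at most $\dd(H_1)+\dd(H/H_1)\le\dd(H)$. Both inequalities in \eqref{eq:finish} hold with $K=kn$, and Lemma~\ref{lem:finish} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:K} and \ref{thm:gap}}\label{sec:main}

We begin with the geometric problem that appears in the limit. For a finite list of nonzero vectors spanning $\R^\rho$, the \emph{base polytope} is the convex hull of the indicator vectors of the bases in the list. The first assertion below is due to Barthe \cite{Barthe} (see also Forster \cite{Forster}), and the second is from \cite{GGWZ}.

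\begin{lemma}\label{lem:iso}
Let $v_1,\dots,v_s\in\Z^\rho\setminus\{0\}$ span $\R^\rho$, and let $\lambda$ lie in their base polytope. If $\lambda$ lies in its relative interior, then there is an inner product for which
\begin{equation}\label{eq:iso}
z=\sum_i\lambda_i\frac{\langle z,v_i\rangle}{\|v_i\|^2}\,v_i\qquad(z\in\R^\rho).
\end{equation}
In all cases, $\sum_i[0,\lambda_i]v_i+\Z^\rho=\R^\rho$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula,
\[
\log\det\Bigl(\sum_ie^{y_i}v_iv_i^{\mathsf T}\Bigr)-\lambda\cdot y=\log\sum_{I}\det(v_i:i\in I)^2\,e^{(1_I-\lambda)\cdot y},
\]
where $I$ runs over the bases. If $\lambda$ is in the relative interior, this function of $y$ attains a minimum. At the minimum, $Q=(\sum e^{y_i}v_iv_i^{\mathsf T})^{-1}$ satisfies $e^{y_i}v_i^{\mathsf T}Qv_i=\lambda_i$. The inner product given by $Q$ satisfies \eqref{eq:iso}.

A shortest vector $z$ in a coset of $\Z^\rho$ has $|\langle z,v_i\rangle|\le\|v_i\|^2/2$. So it lies in $\sum[-\lambda_i/2,\lambda_i/2]v_i$. This proves the last assertion in the relative interior, and the general case follows by taking limits.
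\end{proof}

Let $U\subset\Z^\rho$ be a finite set that affinely spans $\R^\rho$. Give its points weights $w_u>0$, with total $|w|$. We say that $w$ has \emph{margin} $c$ if every affine subspace of codimension $j\ge1$ misses weight at least $cj$.

Let $\BB$ be the base polytope of the differences $u-v$, indexed by the two-element subsets of $U$. For a nonnegative vector $\lambda=(\lambda_{uv})$ with the same index set, its \emph{load} at $u$ is $\lambda(u)=\sum_{v\ne u}\lambda_{uv}$. The loads of any $\lambda\in\BB$ add up to $2\rho$.

\begin{lemma}\label{lem:match}
If $\rho\ge1$, $|w|\ge2\rho$ and $w$ has margin $1$, then some $\lambda\in\BB$ satisfies $\lambda(u)\le w_u$ for all $u$.
\end{lemma}

\begin{proof}
Suppose not. By separation, there are prices $c_{uv}\ge0$ such that every $\lambda\ge0$ with loads at most $w$ has $c\cdot\lambda$ smaller than the price of the cheapest basis. Let $W_s$ be the span of the differences of price at most $s$. By the greedy algorithm, the cheapest basis has price $\int_0^\infty\operatorname{codim}W_s\,ds$.

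The partitions of $U$ into classes modulo $W_s$ are nested. We can therefore divide a circle of length $|w|$ into arcs of lengths $w_u$ so that every class occupies a single arc. Give the set of antipodal pairs its natural measure, of total mass $|w|/2$. Let $\lambda_{uv}$ be the measure of the pairs joining the arcs of $u$ and $v$. The loads of $\lambda$ are at most $w$.

If the heaviest class modulo $W_s$ has weight $a$, then the pairs joining different classes have measure
\[
\min\{|w|/2,\ |w|-a\}\ge\operatorname{codim}W_s.
\]
All these pairs have price greater than $s$. Hence $c\cdot\lambda\ge\int_0^\infty\operatorname{codim}W_s\,ds$, a contradiction.
\end{proof}

Put
\[
P_t=\Bigl\{\sum_ux_uu:\ 0<x_u<w_u,\ \sum_ux_u=t\Bigr\}.
\]
Call $t$ \emph{full} if $P_t+\Z^\rho=\R^\rho$. The set of full values is symmetric about $|w|/2$. It is also open, because $\{(t,y):y\in P_t\}$ is open and $\R^\rho/\Z^\rho$ is compact. Let $t^*$ be the infimum of all $t_0<|w|/2$ such that every $t\in[t_0,|w|-t_0]$ is full, with $t^*=\infty$ if there is no such $t_0$.

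\begin{proposition}\label{prop:geo}
Suppose that $w$ has margin $11/10$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|w|>2\rho$, then $t^*\le\rho$. The inequality is strict unless $U$ is an affine basis of the lattice $\Z^\rho$.
\item Let $\rho\ge1$, $0<\theta\le1/(30\rho)$ and $|w|>2\rho-\theta$. Suppose that $U$ contains affinely independent points $v_0,\dots,v_\rho$, of weights greater than $\rho\theta$, with $v_1-v_0\in2\Z^\rho$. Then $t^*<\rho$.
\item If $|w|=2\rho$ and $t^*\ge\rho$, then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U$ consists of $\rho+1$ points, each of weight greater than $1$.
\item $U$ consists of $a\ge2$ pairs with a common midpoint, each pair having total weight $2$, and of $\rho-a$ further points, each of weight greater than $1$.
\end{enumerate}
If \textup{(b)} holds with $a=\rho$ and all weights equal to $1$, then $U-U$ generates $\Z^\rho$.
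\end{enumerate}
\end{proposition}

\begin{proof}
The case $\rho=0$ is trivial, so let $\rho\ge1$. We start with an observation. Let $\lambda\ge0$ have total $t_0$ and loads $\lambda(u)<w_u$, and suppose that $\sum[0,\lambda_{uv}](u-v)$ meets every coset of $\Z^\rho$. By sharing each $\lambda_{uv}$ between $u$ and $v$, we reach every coset with $0\le x_u\le\lambda(u)$ and $\sum x_u=t_0$. Adding to each $x_u$ a fixed number in $(0,w_u-\lambda(u))$ shows that
\begin{equation}\label{eq:full}
\text{every }t\in(t_0,|w|-t_0)\text{ is full.}
\end{equation}

For (ii), give the pair $\{v_0,v_1\}$ the coefficient $\theta/2$, and give $\{v_0,v_i\}$ the coefficient $\theta$ for $i\ge2$. After subtracting these loads, the weights are positive, have margin greater than $1$, and have total greater than $2\rho(1-\theta)$. Lemma~\ref{lem:match}, applied to a suitable multiple of these weights, lets us add an element of $(1-\theta)\BB$ while keeping all loads below $w$. The total is then $\rho-\theta/2$. Now
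\[
[0,\theta/2](v_1-v_0)=[0,\theta]v',\qquad v'=(v_1-v_0)/2\in\Z^\rho.
\]
With $v'$ adjoined to the list of differences, the coefficients lie in the base polytope. So Lemma~\ref{lem:iso} and \eqref{eq:full} give $t^*\le\rho-\theta/2$.

For (i) and (iii), first set aside a small multiple $\theta\lambda^0$ of the average $\lambda^0$ of the vertices of $\BB$. Then use Lemma~\ref{lem:match} to add an element of $(1-\theta)\BB$. We obtain $\lambda$ in the relative interior of $\BB$, with all $\lambda_{uv}>0$. We can arrange that $\lambda(u)<w_u$ for all $u$ in case (i), while $\lambda(u)=w_u$ in case (iii). In case (i), \eqref{eq:full} gives $t^*\le\rho$. In both cases, if $\rho$ is full, then $t^*<\rho$ by openness and symmetry.

Assume therefore that a coset $y+\Z^\rho$ misses $P_\rho$. Use the inner product of Lemma~\ref{lem:iso}, and put $p_{uv}=\lambda_{uv}/\|u-v\|^2$ and $y_0=\frac12\sum\lambda(u)u$. For a shortest vector $z\in y-y_0+\Z^\rho$, define
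\[
x_u=\tfrac12\lambda(u)+\sum_{v\ne u}p_{uv}\langle z,u-v\rangle .
\]
Then $\sum x_u=\rho$, and $\sum x_uu=y_0+z$ by \eqref{eq:iso}. Moreover,
\begin{equation}\label{eq:ends}
\begin{aligned}
2x_u&=\sum_{v\ne u}p_{uv}\bigl(\|z+u-v\|^2-\|z\|^2\bigr),\\
2(\lambda(u)-x_u)&=\sum_{v\ne u}p_{uv}\bigl(\|z-u+v\|^2-\|z\|^2\bigr),
\end{aligned}
\end{equation}
and all the summands are nonnegative.

Call $u$ \emph{extreme} for $z$ if $x_u\in\{0,w_u\}$. The points that are not extreme cannot affinely span $\R^\rho$. Otherwise we could move the extreme coordinates slightly inwards and compensate with the others, which would put $y_0+z$ in $P_\rho$. In particular some $u$ is extreme. In case (i) this means $x_u=0$. In case (iii) we may assume $x_u=0$ after replacing $y$ by $2y_0-y$ and $z$ by $-z$.

By \eqref{eq:ends}, all points of $U$ are at distance $\|z\|$ from $c=z+u$. No other point is equidistant from all of $U$. For every $v\in U$, the vector $c-v$ is again a shortest vector of the same coset. By \eqref{eq:ends}, for this vector $x_u=0$ holds exactly when $u=v$, and $x_u=\lambda(u)$ holds exactly when $u=2c-v$.

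In case (i), it follows that no set $U\setminus\{v\}$ spans. So $U$ is affinely independent, and all weights exceed $1$ by the margin. Suppose that $U-U$ generates a proper sublattice $L$ of $\Z^\rho$. Every point is uniquely $\sum x_uu$ with $\sum x_u=\rho$, and the cosets of $L$ correspond to the classes of $x$ modulo $\Z^U$. Hence $y+\Z^\rho$ contains a point with $x\notin\Z^U$. The least positive representatives of the $x_u$ modulo $1$ have an integer sum that is at most $\rho$. The largest representatives below $w_u$ have sum at least $|w|-\rho-1>\rho-1$. So some representatives in the intervals $(0,w_u)$ have sum exactly $\rho$, contrary to the choice of $y$. This proves (i).

In case (iii), no set $U\setminus\{v,2c-v\}$ spans. Let $a$ be the number of pairs $\{v,2c-v\}$ contained in $U$. Each unpaired point lies outside the affine span of the other points, and so has weight greater than $1$. If $a\le1$, then $U$ is affinely independent, which is (a).

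Let $a\ge2$. The vectors $v-c$, one from each pair, are linearly independent, since otherwise one pair would lie in the affine span of the other pairs. Hence there are $\rho-a$ unpaired points. For a pair $\{v,v'\}$, let $\phi$ be the affine function that equals $1$ at $v$, equals $-1$ at $v'$, and vanishes on the rest of $U$. The sum $\sum x_u\phi(u)$ is $-w_{v'}$ for $z=c-v$ and is $w_v$ for $z=c-v'$. These two vectors $z$ differ by $v-v'$. So $w_v+w_{v'}=\phi(v)-\phi(v')=2$, which gives (b).

Finally, let $a=\rho$ and let all weights be $1$. Choose affine coordinates in which $U=\{\pm e_i\}$. Then $P_\rho\supset(-1,1)^\rho$, and $U-U$ generates the lattice $L_\rho$ of integer vectors with even coordinate sum. The set $(-1,1)^\rho+L_\rho$ omits only the integer vectors with odd coordinate sum, which form one coset of $L_\rho$. Hence $P_\rho$ meets every coset of any lattice strictly containing $L_\rho$. This proves the last assertion.
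\end{proof}

The last configuration has to be treated exactly. Keep the notation $L_r$, and call an element of $\Z^r/nL_r$ \emph{odd} if its coordinate sum is odd. The odd elements form the coset $e_1+L_r/nL_r$ of a group isomorphic to $C_n^r$. For odd $k$, a zero sum of length $kn$ in that group becomes a subsequence with sum $ne_1$ after translation by $e_1$. The sequence $\prod_ie_i^{[n-1]}(-e_i)^{[n-1]}$ has no subsequence with this sum. It is the example mentioned in the introduction, and for $r=2$ it is the classical example showing $\mathsf s_n(C_n^2)\ge4n-3$.

\begin{lemma}\label{lem:cross}
Fix an odd $r\ge3$ and let $n\to\infty$. Let $S$ be a sequence of odd elements of $\Z^r/nL_r$ with $2r(n-1)<|S|\le2rn$, in which each $\pm e_i$ has multiplicity $n+o(n)$. Then $ne_1\in\Sigma_{rn}(S)$ for large $n$.
\end{lemma}

\begin{proof}
Suppose not. If some $\pm e_i$ occurred $n$ times, these terms and $(r-1)n/2$ opposite pairs from the other axes would give the required sum. So $\pm e_i$ has multiplicity $n-1-b_i^\pm$, where $0\le b_i^\pm=o(n)$. The remaining terms form a sequence $W$ with
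\[
\sum_i(b_i^++b_i^-)<|W|=o(n).
\]

Let $W'\mid W$. We claim that no $y\in\Z^r$ satisfies
\begin{equation}\label{eq:forbidden}
\sigma(W')+y=ne_1,\qquad -n+b_i^-<y_i<n-b_i^+\ \ (1\le i\le r),\qquad \|y\|_1\le\tfrac{r+1}2n .
\end{equation}
Indeed, $W'$ together with $|y_i|$ copies of $\pm e_i$ for each $i$ would have sum $ne_1$. Its length would be at most $rn$, and congruent to $rn$ modulo $2$ because all terms are odd. At least $rn-\|y\|_1-o(n)$ opposite pairs would remain. These suffice to raise the length to $rn$, which proves the claim.

Choose $y$ with $|y_i|\le n/2$ and $y\equiv-\sigma(W')\pmod{n\Z^r}$. Then $\sigma(W')+y$ is $0$ or $ne_1$, and the claim excludes $ne_1$. Applying the claim to $y\pm ne_i$ gives $-b_i^+\le y_i\le b_i^-$. Thus every subsum of $W$ has a representative in the box $\prod_i[-b_i^-,b_i^+]$.

The box has size $o(n)$. By induction on $|W'|$, the representative of $\sigma(W')$ is therefore the sum of the representatives $\tilde g$ of its terms. Take for $W'$ the terms with $\tilde g_i>0$, and then those with $\tilde g_i<0$. This gives $\sum_{g}|\tilde g_i|\le b_i^++b_i^-$, where $g$ runs over the terms of $W$. Every $\tilde g$ is odd, hence nonzero. So $|W|\le\sum_i(b_i^++b_i^-)$, a contradiction.
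\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:K} and \ref{thm:gap}]
By Theorem~\ref{thm:known}(iii), both theorems assert \eqref{eq:main}. If one of them fails, there is a family of groups $G=C_n^r\oplus G_0\in\GG(R,n)$ and sequences $S$ with the following properties. The integer $r$ is fixed, and $m=\exp(G_0)$ satisfies $n/m\to\infty$. The sequence $S$ has length $kn+d$, where $d=\dd(G)$, and has no zero-sum subsequence of length $kn$. Either $k\ge r+1$, or $k=r$, $G_0=0$ and $d=r(n-1)$.

If $k>c_R+r+1$, removing a zero-sum subsequence of length $n$ gives a counterexample for $k-1$. So we may assume that $k$ is fixed.

\emph{Step 1: a notion of dimension.}
For $Q\in\GG(R,n)$, let $mQ=\{mg:g\in Q\}$ and put
\[
\nu(Q)=\frac{\log|mQ|}{\log(n/m)} .
\]
Then $\nu(G)=r$, and $\nu(Q)\ge\nu(Q')+\nu(Q/Q')$ for $Q'\le Q$. A subgroup of bounded index in $C_n^j$ has $\nu=j-o(1)$. We claim that
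\begin{equation}\label{eq:dnu}
\dd(Q)\le\lfloor q\rfloor n+o(n)\qquad\text{if }\nu(Q)\to q .
\end{equation}
We argue as in \cite{GGWZ}. We may assume that $j$ invariant factors of $Q$ are $\gg n$ and that the others divide some $t\mid n$ with $t=o(n)$. Then $j\le q$. The group $Q$ embeds in $C_n^j\oplus C_t^{R-j}$, which has a subgroup $C_{n/t}^j$ with quotient $C_t^R$. Extracting zero sums of length $t$ in the quotient gives
\[
\D(Q)\le t\,\D(C_{n/t}^j)+c_Rt=jn+o(n),
\]
by Theorem~\ref{thm:known}(i) and (ii). This proves \eqref{eq:dnu}. Since $d\ge r(n-1)$, we have $d=rn+o(n)$ and $d<kn$.

\emph{Step 2: the subgroup to be covered.}
Apply Lemma~\ref{lem:heavy} with
\[
\psi(Q)=\frac{6n}5\,\nu(Q)+\frac{n}{10R}\log_n|Q|.
\]
Write $S=S_HT$, and let $\nu(H)\to h$ and $|S_H|/n\to\omega$. If $k=r$, then $\nu(Q)=\log_n|Q|$. Hence, in all cases, Lemma~\ref{lem:heavy}(i) gives
\begin{align}
|T|/n&\le\tfrac{13}{10}(r-h)+\tfrac1{10}(k-r)+o(1),\label{eq:T}\\
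\omega&\ge2h+\tfrac7{10}(r-h)+\tfrac9{10}(k-r).\label{eq:omega}
\end{align}
We reach a contradiction if $S_H$ covers $H$ at a cost $\alpha$ satisfying either
\begin{enumerate}[label=(\Alph*)]
\item $\alpha\le(h-\delta)n$ for a fixed $\delta>0$, or
\item $\alpha\le\dd(H)$ and $h<k$.
\end{enumerate}
Indeed, the first inequality of \eqref{eq:finish} follows from \eqref{eq:dnu} applied to $G/H$ in case (A), and from \eqref{eq:super} in case (B). In both cases $\alpha\le hn+o(n)$, and
\[
d-\alpha+\tfrac12(kn-\alpha)=\tfrac32(r-h)n+\tfrac12(k-r)n+\tfrac32(hn-\alpha)+o(n).
\]
By \eqref{eq:T} this exceeds $|T|$, so Lemma~\ref{lem:finish} applies.

\emph{Step 3: reduction to elements of large multiplicity.}
Take $B\mid S_H$ from Lemma~\ref{lem:reserve}. Put
\[
\eps=\frac1{200R^2},\qquad f(Q)=\min\{\dd(Q),\ \eps n\log_n|Q|\}.
\]
Then $f(Q)\ge f(Q')+f(Q/Q')$. By concavity of the logarithm, $f(Q)\ge\eps(\exp(Q)-1)$. Also $f(C_t)=t-1$ if $t=o(n)$.

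Let $H_1\le H$ be maximal such that $S_H$ contains an $H_1$-block $A$, disjoint from $B$, of cost at most $f(H_1)$. Let $\nu(H_1)\to h_1$. We have
\begin{equation}\label{eq:A}
|A|\le2\eps Rn\qquad\text{and}\qquad|A|\le h_1n+o(n).
\end{equation}
The second bound follows from the first if $h_1\ge1$, and from \eqref{eq:dnu} if $h_1<1$.

Let $V$ be the image in $H/H_1$ of the remaining terms of $S_H$. By maximality, $V$ contains no $Q$-block of cost at most $f(Q)$ with $Q\ne0$. List its distinct terms as $g_0,g_1,\ldots$ in order of decreasing multiplicity. By a diagonal argument, we may assume that $g_i$ has multiplicity $w_in+o(n)$ for each fixed $i$. Call $g_i$ an \emph{atom} if $w_i>0$. Two facts follow.

First, the difference of two distinct atoms has order $\gg n$. Otherwise \eqref{eq:cyclic} would give a forbidden block.

Second, $\sum w_i=\lim|V|/n$. Otherwise there would be a fixed $\eps'\in(0,\eps]$ such that, for every $\eta>0$, at least $\eps'n$ terms eventually have multiplicity at most $\eta n$. Proposition~\ref{prop:cheap} would then give a forbidden block. In particular, by \eqref{eq:omega} and \eqref{eq:A}, atoms exist and
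\begin{equation}\label{eq:mass}
\sum_iw_i\ge\omega-h_1 .
\end{equation}

Let $J=\{g_0,\dots,g_s\}$ be a finite initial set of atoms whose \emph{tail} $\tau=\sum_{i>s}w_i$ is at most $\eps$. Let $X\mid V$ consist of all copies of these atoms. Define $H_2$ by $H_2/H_1=\langle g_i-g_0:i\le s\rangle$. At most $4\eps Rn=n/(50R)$ terms of $S_H$ are not represented in $X$. So Lemma~\ref{lem:heavy}(ii) gives $|H/H_2|\le n^{1/5}$. Consequently, if $X$ covers $H_2/H_1$ at cost $\beta$, then $S_H$ covers $H$ at a cost
\begin{equation}\label{eq:cost}
\alpha\le\tfrac12|A|+\beta+\dd(H/H_2)\le\tfrac12h_1n+\beta+o(n).
\end{equation}

\emph{Step 4: the lattice configuration of $J$.}
Put
\[
\Lambda=\Bigl\{x\in\Z^s:\sum_{i=1}^sx_i(g_i-g_0)=0\Bigr\},\qquad
\Lambda'=\{y\in\Z^s:y\cdot x\in n\Z\text{ for all }x\in\Lambda\}.
\]
By another diagonal argument, we may assume that, for every $J$, each fixed $y\in\Z^s$ is either eventually in $\Lambda'$ or eventually outside it. The vectors of the first kind form a subgroup of $\Z^s$, of some rank $\rho$. Write a basis of it as the rows of a matrix with columns $u_1,\dots,u_s\in\Z^\rho$, and put $u_0=0$. The set $U=\{u_0,\dots,u_s\}$ affinely spans $\R^\rho$. Give $u_i$ the weight $w_i$, adding the weights of coincident points.

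The rule $g_i-g_0\mapsto u_i$ defines a homomorphism
\[
\pi:H_2/H_1\longrightarrow(\Z/n\Z)^\rho
\]
whose image has bounded index. Hence
\begin{equation}\label{eq:rho}
h_1+\nu(\ker\pi)+\rho\le h+o(1).
\end{equation}

The weights have margin $11/10$. To see this, let $F$ be an affine subspace of codimension $j\ge1$. There is a homomorphism $\phi:\Z^\rho\to\Z^j$ of rank $j$ that is constant on $U\cap F$. Let $H'/H_1$ be the kernel of $\phi\circ\pi$ modulo $n$. Then $\nu(H/H')\ge j-o(1)$, and the atoms with $u_i\in F$ lie in one coset of $H'/H_1$. By Lemma~\ref{lem:heavy}(ii), the weight outside $F$ is at least $6j/5-1/50\ge11j/10$.

We next show that, if $t^*$ is finite, then for every fixed $\delta>0$,
\begin{equation}\label{eq:real}
X\text{ covers }H_2/H_1\text{ at cost at most }(t^*+\delta)n .
\end{equation}
The characters of $\R^s/\Z^s$ that are trivial on $n^{-1}\Lambda$ are the elements of $\Lambda'$. By Weyl's criterion, the finite groups $n^{-1}\Lambda/\Z^s$ therefore equidistribute in
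\[
\Gamma=\Bigl\{x\in\R^s/\Z^s:\sum_{i=1}^sx_iu_i\in\Z^\rho\Bigr\}.
\]
In particular, every point of $\Gamma$ is a limit of points of $n^{-1}\Lambda$.

Choose $t_0<\min\{t^*+\delta,|w|/2\}$ such that every value in $[t_0,|w|-t_0]$ is full. If $X$ does not cover $H_2/H_1$ at cost $\lceil t_0n\rceil$, then there are integers $j\in[t_0n,|X|-t_0n]$ and $b_i\in[0,n)$ with
\[
jg_0+\sum_{i=1}^sb_i(g_i-g_0)\notin\Sigma_j(X).
\]
Let $j/n\to t$ and $b/n\to\bar b$. Since $t$ is full, there are $x_i\in(0,w_i)$ with $\sum_{i=0}^sx_i=t$ and $(x_1,\dots,x_s)-\bar b\in\Gamma$. So there are $b'\in b+\Lambda$ with $b_i'/n\to x_i$. Now $b'_i$ copies of $g_i$ for $i\ge1$, together with $j-\sum b_i'$ copies of $g_0$, form a subsequence of $X$ with the excluded sum. This proves \eqref{eq:real}.

\emph{Step 5: reduction to the critical case.}
Suppose first that $\rho<h$ for sets $J$ with arbitrarily small tail. Since $\rho$ is an integer, we can choose such a $J$ with $\tau<h-\rho$. By \eqref{eq:rho}, $h_1\le h-\rho$. So \eqref{eq:omega} and \eqref{eq:mass} give $|w|\ge2h-h_1-\tau>2\rho$, and $t^*\le\rho$ by Proposition~\ref{prop:geo}(i). As $h_1/2+\rho<h$, \eqref{eq:cost} and \eqref{eq:real} yield (A).

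We may thus assume that $\rho=h$ for every $J$ with sufficiently small tail, and we consider only such $J$. Then $h_1=0$, $\sum w_i=\omega$ and $\nu(\ker\pi)=o(1)$. Differences of distinct atoms have order $\gg n$, so they do not lie in $\ker\pi$. Hence the points $u_i$ are distinct. If $t^*<\rho$, then (A) holds. So from now on $t^*\ge\rho$ for every such $J$.

Suppose that $h<k$. By \eqref{eq:omega} we can choose $J$ with $|w|>2\rho$. By Proposition~\ref{prop:geo}(i), $U$ is an affine basis of $\Z^\rho$. Hence $s=\rho$ and $H_2/H_1\cong C_n^\rho$, with basis $g_i-g_0$.

We claim that $X$ covers this group at cost $\rho(n-1)$. This is trivial if $\rho=0$. Otherwise, by the margin, each atom occurs at least $n$ times. Let $\rho(n-1)\le j\le|X|-\rho(n-1)$. A target in $jg_0+H_2/H_1$ prescribes the number of copies of each atom modulo $n$, and these residues add up to $j$ modulo $n$. The smallest available choices have sum at most $(\rho+1)(n-1)<j+n$. The largest have sum at least $|X|-(\rho+1)(n-1)>j-n$. So some choice has sum exactly $j$, which proves the claim. Now \eqref{eq:cost} gives
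\[
\alpha\le\dd(H_1)+\dd(H_2/H_1)+\dd(H/H_2)\le\dd(H),
\]
and (B) holds.

\emph{Step 6: the critical case $\rho=h=k=r$.}
Here $G=C_n^r$ and $\omega=2r$.

Suppose that there are more than $2^r$ atoms. Fix a set $J_0$ as in Step 3 with $|J_0|>2^r$. Fix $\theta\in(0,1/(30r)]$ such that every atom of $J_0$ has weight greater than $r\theta$. Then choose $J\supset J_0$ with $\tau<\theta$. In the configuration of $J$, the points coming from $J_0$ span $\R^r$ by the margin, and two of them are congruent modulo $2\Z^r$. Proposition~\ref{prop:geo}(ii) gives $t^*<r$, a contradiction.

We may therefore let $J$ be the set of all atoms. Then $|w|=2r$, and Proposition~\ref{prop:geo}(iii) applies. The kernel $Z$ of the composite map $H_2\to(\Z/n\Z)^r$ has bounded order, because its image has order $\gg n^r=|G|$. Put $b=\exp(Z)$, a bounded divisor of $n$.

The terms of $S$ above a given atom lie in one coset of $H_1\le Z$. Apart from $O(1)$ of them, they split into \emph{runs} of $b$ equal terms, and all these runs have the same sum. This gives two sources of zero sums.
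\begin{itemize}[leftmargin=2em]
\item Any $n/b$ runs from one atom form a zero sum of length $n$. So a point of weight greater than an integer $j$ supplies $j$ disjoint zero sums of length $n$.
\item In case (b), take one run from each point of a pair. The pairs have a common midpoint, so the sum of the two runs does not depend on the pair. Any $n/b$ such double runs form a zero sum of length $2n$. So a collection of pairs whose smaller weights add up to more than $j$ supplies $j$ disjoint zero sums of length $2n$.
\end{itemize}

In case (a), the $r+1$ weights exceed $1$ and add up to $2r$. They cannot all be integers, so $\sum(\lceil w_i\rceil-1)>r-1$. This gives $r$ disjoint zero sums of length $n$, a contradiction.

In case (b), call a pair \emph{balanced} if both its weights are $1$, and let $a_0$ be the number of balanced pairs. There are $r-a_0$ unbalanced pairs and unpaired points, and each supplies a zero sum of length $n$. If $a_0$ is even, the balanced pairs supply $a_0/2$ zero sums of length $2n$, and the total length is $rn$.

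If $a_0$ is odd and $a_0<r$, give up one of the $r-a_0$ zero sums of length $n$, choosing one from an unbalanced pair if possible. That pair and the balanced pairs supply $(a_0+1)/2$ zero sums of length $2n$. If there is no unbalanced pair, then $a_0=a\ge3$, and the balanced pairs alone supply that many. Again the total length is $rn$.

It remains to consider $a_0=r$ odd, where $r\ge3$. Then $U-U$ generates $\Z^r$, so $\pi$ is surjective. Hence $H_2=G$ and $Z=0$. Identify $G$ with $L_r/nL_r$, and translate $S$ into the coset of odd elements so that the atoms become $\pm e_i$. Since $|S|=2rn-r>2r(n-1)$, Lemma~\ref{lem:cross} gives a zero-sum subsequence of length $rn$ in the original sequence. This final contradiction proves both theorems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GHPS}]
Take $p_0$ larger than $R$, $M$ and $n_0(1),\dots,n_0(R)$. Write a nontrivial $G$ as $C_n^r\oplus G_0$, where $\exp(G_0)$ is a proper divisor of $n=\exp(G)$. Then $n/\exp(G_0)\ge p_0$.

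If $G_0=0$, then $\D(G)>(r-1)n$, and $\ell(G)\le r$ by Theorem~\ref{thm:K}. If $G_0\ne0$, then $\D(G)\ge r(n-1)+p_0>rn$, and $\ell(G)\le r+1$ by Theorem~\ref{thm:gap}. In both cases $\ell(G)\le\lceil\D(G)/n\rceil$, and \eqref{eq:ell} gives equality.
\end{proof}

\end{document}
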